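\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\diag}{diag}

\title{On the existence of skew-Hadamard matrices and of optimal circular repeated-measurements designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular weakly balanced design of Type~I for $t$ treatments can exist only if there is a skew-Hadamard matrix of order $t+1$. We prove that, for every positive integer $q$, there is a skew-Hadamard matrix of order $2^eq$ whenever $e\ge c\log\log\log(q+16)$, where $c$ is an absolute constant. The exponent in the recent solution of Seberry's conjecture is of order $\log q$ for almost all $q$. As a consequence, universally optimal circular designs with only $(t-1)/2$ subjects exist for a set of values of $t$ whose gaps are at most a fixed power of $\log\log t$.
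\end{abstract}

\noindent\emph{MSC:} Primary 05B20; secondary 62K05, 62K10.\\
\emph{Keywords:} circular weakly balanced design, complementary sequences, doubly regular tournament, skew-Hadamard matrix, universal optimality.

\section{Introduction}

Circular designs balanced for carry-over effects were shown to be universally optimal by Magda \cite{Magda}, Kunert \cite{Kunert} and Druilhet \cite{Druilhet}. With $t$ treatments and $t$ periods they need at least $t-1$ subjects. Filipiak and Markiewicz \cite{FM} found that a weaker form of balance is enough for optimality and can save subjects.

Bailey, Cameron, Filipiak, Kunert and Markiewicz \cite{BCFKM} divided the weakly balanced designs into three types. Their strongest optimality theorem concerns Type~I. Every design of this type is based on a doubly regular tournament on $t$ vertices, which by Reid and Brown \cite{RB} is equivalent to a skew-Hadamard matrix of order $t+1$. So the range of this theory is governed by the existence problem for skew-Hadamard matrices, which are conjectured to exist in every order divisible by~$4$.

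Progress on such conjectures is measured by the least $e$ for which the order $2^eq$ is known to occur. For Hadamard matrices with no symmetry condition, Seberry \cite{Seb76} obtained $e\approx2\log_2q$. The constant was lowered by Craigen \cite{Craigen} and later authors; see \cite{DJ}. Very recently Kolpakov \cite{Kol} has announced bounds depending only on the iterated logarithm $\log^*q$, including one for symmetric Hadamard matrices; see the survey \cite{Survey}, and also \cite{Asym}.

The skew case has been slower. Seberry \cite{Seb78} conjectured in 1978 that for every odd $q$ some exponent $e$ works. This was proved only in the recent preprint \cite{Odd}, where it is shown that every $e\ge8w$ works, $w$ being the number of ones in the binary expansion of $(q-1)/2$. For almost all $q$ this bound is about $4\log_2q$.

In this paper we show that, for every $q$, each exponent
\[
e\ge c\log\log\log(q+16)
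\]
works (Theorem~\ref{main}). The proof has two independent parts. In Section~\ref{codes} we construct binary complete complementary codes of every length $\ell$, with order a power of $2$ bounded by a fixed power of $\log\log\ell$. In Section~\ref{constr} we turn such codes into skew-Hadamard matrices, at the cost of multiplying the exponent by a constant. Section~\ref{opt} gives the consequences for designs.

Two of our devices come from earlier work. Combining Golay pairs through anticommuting matrices is Craigen's method \cite{Craigen}. Separating two matrices by means of blocks with orthogonal ranges is an idea of Miyamoto \cite{Miy}. We use nothing from the preprints \cite{Kol,Asym,Odd}, and claim no priority for auxiliary results which may overlap with theirs. We do not obtain a constant exponent, nor the amicable symmetric matrix that \cite{Odd} provides, and our constant $c$ is large.

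\section{Designs and matrices}

Let $\mathcal D_{t,n,t}$ consist of the circular designs $d$ for $t$ treatments, $n$ subjects and $t$ periods. Subject $j$ receives treatment $d(i,j)$ in period $i$, and $d(0,j)=d(t,j)$. We use the model
\begin{equation}\label{model}
y_{ij}=\beta_j+\tau_{d(i,j)}+\rho_{d(i-1,j)}+\varepsilon_{ij},
\end{equation}
with subject, direct and carry-over effects, and uncorrelated errors of equal variance. Let $\Lambda_{t,n,t}$ be the subclass in which no treatment follows itself.

The $(a,b)$ entry of the matrix $S_d$ counts how often $a$ is preceded by $b$. Put $\lambda=\lceil n/(t-1)\rceil$. An equireplicated design in $\Lambda_{t,n,t}$ is a \emph{circular weakly balanced design} (CWBD) if
\[
S_d'=(\lambda-1)(J-I)+A_d
\]
for a $(0,1)$ matrix $A_d$, and $S_dS_d'$ is a linear combination of $I$ and $J$. Here $J$ is an all-ones matrix and a prime denotes transposition. The design is \emph{uniform on subjects} if every subject receives each treatment once. The types are those of \cite{BCFKM}; in particular, Type~I means that $A_d+A_d'=J-I$.

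We call a matrix \emph{flat} if all of its entries are $\pm1$. A \emph{Hadamard matrix} of order $v$ is a flat matrix $H$ with $HH'=vI$. A \emph{skew conference matrix} of order $v$ is a skew-symmetric matrix $K$ with off-diagonal entries $\pm1$ and $K^2=-(v-1)I$. Then $I+K$ is a \emph{skew-Hadamard matrix}. The three matrices
\[
h=\sm{1&1\\1&-1},\qquad \tilde h=\sm{-1&1\\1&1},\qquad K_2=\sm{0&1\\-1&0}
\]
anticommute in pairs. Hence, if $K$ is a skew conference matrix, so is
\begin{equation}\label{double}
K\otimes h+I\otimes K_2 .
\end{equation}

For $g\in\F_2^s$, let $T_g$ be the permutation matrix of the translation $x\mapsto x+g$. These matrices are symmetric, they commute, and their sum is $J$. Logarithms are to base~$2$, and all implied constants are absolute.

\section{Complementary codes}\label{codes}

\subsection{Preliminaries}

For a matrix Laurent polynomial $M(z)$, write $M^*(z)=M(z^{-1})'$.

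\begin{defn}
An \emph{$(\ell,D)$-code} is a polynomial $M(z)=\sum_{j=0}^{\ell-1}M_jz^j$, whose coefficients are flat $D\times D$ matrices, such that $MM^*=\ell DI$.
\end{defn}

These are the binary complete complementary codes which go back to Golay \cite{Golay} and to Tseng and Liu \cite{TL}. Since $M$ is square, $M^*M=\ell DI$ as well. Let $\sigma(\ell)$ be the least $e$ for which an $(\ell,2^e)$-code exists. Replacing $M$ by $M\otimes h$ shows that every larger $e$ also occurs. Put
\[
\Delta_D(z)=\diag(1,z,\dots,z^{D-1}).
\]

We shall need three ways of combining codes.

\begin{lm}\label{prod}
Suppose that there are an $(\ell_1,D_1)$-code and an $(\ell_2,D_2)$-code, and that $D_2$ divides $D_1$. Then there is an $(\ell_1\ell_2D_2,D_1)$-code.
\end{lm}

\begin{proof}
Call the codes $M$ and $N$. The polynomial $B(z)=I_{D_1/D_2}\otimes\Delta_{D_2}(z^{\ell_2})N(z)$ has $\ell_2D_2$ coefficients. Each of them has exactly one non-zero entry, equal to $\pm1$, in each column. Moreover $BB^*=\ell_2D_2I$. Thus $M(z^{\ell_2D_2})B(z)$ is the required code.
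\end{proof}

Taking $N=h$ shows that the length of a code of even order can be doubled. In particular $\sigma(2^i)\le1$ for all $i$.

\begin{lm}\label{sum}
If $\sigma(\ell_i)\le e$ for $1\le i\le k$, then $\sigma(\ell_1+\dots+\ell_k)\le4k^2(e+2)$.
\end{lm}

\begin{proof}
First let $k=2$. Take an $(\ell_1,D)$-code $M^{(1)}$ and an $(\ell_2,D)$-code $M^{(2)}$, where $D$ is a power of $4$ and $D\le2^{e+1}$. If $K_4$ is a skew conference matrix of order $4$ then $(I+K_4)^2=2(K_4-I)$. So a Kronecker power $H$ of $I+K_4$ is a Hadamard matrix of order $D$ for which $H^2/\sqrt D$ is flat.

Index rows and columns by the vectors $u$ of $\F_2^{\log D}$. Put $x_u=T_u\otimes I$ and $y_u=I\otimes T_u$. These generate a commutative ring of $D^2\times D^2$ matrices, in which every sum $\sum_{u,v}\pm x_uy_v$ is flat. Working with matrices over this ring, define
\[
A_i=\diag(x_u)\,M^{(i)}(z)\,\diag(y_u)\qquad(i=1,2).
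\]
Then $A_iA_i^*=A_i^*A_i=\ell_iDI$. Each of the $\ell_i$ coefficients of $HA_iH$, and of $HA_i^*H$, has entries of the form $\sum\pm x_uy_v$. It is therefore flat when written out as a real matrix.

Put $\ell=\ell_1+\ell_2$, $a=A_1\otimes I_D$ and $b=z^{\ell_1}I_D\otimes A_2$. Since $a$ and $b$ commute, the matrix
\[
\mathcal A=\begin{bmatrix}a&b\\-z^{\ell-1}b^*&z^{\ell-1}a^*\end{bmatrix}
\]
satisfies $\mathcal A\mathcal A^*=\ell DI$. In each block row, every one of the powers $z^0,\dots,z^{\ell-1}$ occurs in exactly one of the two blocks. It follows that
\[
D^{-1/2}(I_2\otimes H\otimes H)\,\mathcal A\,(h\otimes H\otimes H)
\]
has flat coefficients. It is an $(\ell,2D^4)$-code.

Hence $\sigma(\ell_1+\ell_2)+2\le4(e+2)$. For general $k$, add the terms in pairs for $\lceil\log k\rceil$ rounds.
\end{proof}

Each use of Lemma~\ref{prod} puts a power of $2$ into the length. The next lemma multiplies many odd lengths at little cost. It uses the following fact, which comes from Kerdock codes \cite{CS}. If $D\ge4$ is a power of $4$, there are orthogonal matrices $U_0,\dots,U_{D/2}$ of order $D$ such that $\sqrt D\,U_iU_j'$ is flat whenever $i\ne j$.

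\begin{lm}\label{oddprod}
Let $k\ge1$, and let $D\ge2k+2$ be a power of $4$. If there is an $(\ell_i,D)$-code for $1\le i\le k$, then there is a code of order $2D$ and length $\prod_{i=1}^k(D^2\ell_i+1)$.
\end{lm}

\begin{proof}
Let $M^{(i)}$ be the $i$th code. Put $n_i=D^2\ell_i$ and
\[
B_i(z)=\sqrt D\,U_i'\,\Delta_D(z^{D\ell_i})\,M^{(i)}(z^D)\,\Delta_D(z)\,U_i .
\]
Then $B_iB_i^*=n_iI$. Each of the $n_i$ coefficients of $B_i$, or of $B_i^*$, has the form $\pm\sqrt D\,U_i'EU_i$, where $E$ has a single non-zero entry, equal to~$1$. If $j\ne i$ and $v$ is a row of $U_j$, then $\sqrt D\,vU_i'$ is flat. So the product of $v$ with any such coefficient is a row of $\pm U_i$.

Now define
\[
\Phi_i(z)=\begin{bmatrix}B_i&z^{n_i}I\\-I&z^{n_i}B_i^*\end{bmatrix},
\qquad\text{so that}\qquad \Phi_i\Phi_i^*=(n_i+1)I .
\]
In each block row, every one of $z^0,\dots,z^{n_i}$ occurs in exactly one block. Let $\mathcal V_i$ be the set of row vectors $(v,0)$ and $(0,v)$, where $v$ is a row of $\pm U_j$ for some $j\le i$. Each of the $n_i+1$ coefficients of $\Phi_i$ maps $\mathcal V_{i-1}$ into $\mathcal V_i$.

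Put $p_i=\prod_{j<i}(n_j+1)$ and
\[
M(z)=(I_2\otimes U_0)\,\Phi_1(z^{p_1})\cdots\Phi_k(z^{p_k})\,(h\otimes\sqrt D\,U_{k+1}').
\]
By uniqueness of mixed-radix expansions, each power $z^j$ with $0\le j<p_{k+1}$ arises from exactly one choice of coefficients of $\Phi_1,\dots,\Phi_k$. Before the last factor is applied, the rows of the corresponding product lie in $\mathcal V_k$. The last factor maps $\mathcal V_k$ to flat vectors. Finally, $MM^*=2Dp_{k+1}I$.
\end{proof}

\subsection{Existence results}

Put $\varphi(L)=\max\{\sigma(\ell):\ell\le2^L\}$. Binary expansion and Lemma~\ref{sum} give
\begin{equation}\label{crude}
\varphi(L)\le12(L+1)^2 .
\end{equation}

An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$. Drappeau and Shao \cite{DS}, building on Harper \cite{Harper}, proved that there are constants $s$ and $C$ such that every sufficiently large $N$ is a sum of $s$ squares of $(\log N)^C$-smooth integers. Writing small integers as sums of ones, we obtain constants $\gamma\ge1$ and $\kappa\ge1$ with the following property.
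\begin{itemize}
\item[(S)] For $L\ge2$, every positive integer $N\le2^L$ is a sum of at most $\gamma$ positive $L^\kappa$-smooth integers.
\end{itemize}
In the rest of this section $\eta=\kappa\log L$, so that $L^\kappa=2^\eta$.

\begin{pr}\label{smooth}
Let $e\ge\max\{1,\varphi(\eta)\}$ be an integer, and let $m\le2^b$ be $2^\eta$-smooth. If the integer $a$ satisfies $a\ge e(1+2b/\eta)$, then $\sigma(2^am)\le e$.
\end{pr}

\begin{proof}
Start with the prime factorization of $m$, and merge two factors whenever their product is at most $2^\eta$. In the end at most one factor is at most $2^{\eta/2}$. So $m$ is a product of $k\le1+2b/\eta$ integers, each at most $2^\eta$. Begin with a Hadamard matrix of order $2^e$, and apply Lemma~\ref{prod} once for each factor. This gives a $(2^{ek}m,2^e)$-code, whose length we double $a-ek$ times.
\end{proof}

\begin{pr}\label{first}
We have $\varphi(L)=O((\log L)^6)$ for $L\ge2$.
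\end{pr}

\begin{proof}
Put $e=\lceil12(\eta+1)^2\rceil$, which is at least $\varphi(\eta)$ by (\ref{crude}), and put $\theta=\eta/(4e)$. Define
\[
v_0=2e+\lceil1/\theta\rceil,\qquad b_j=\lfloor\theta v_j\rfloor,\qquad v_{j+1}=v_j+b_j .
\]
Then $v_{j+1}\ge(1+\theta/2)v_j$. So any $\ell\le2^L$ can be written as $\ell_0+\sum_j2^{v_j}N_j$, with $0\le\ell_0<2^{v_0}$ and $0\le N_j<2^{b_j}$, where the sum has $O(\theta^{-1}\log L)=O(\eta^2)$ terms.

Split each non-zero $N_j$ into smooth summands $m$ by (S). Since
\[
e(1+2b_j/\eta)\le e+v_j/2\le v_j,
\]
Proposition~\ref{smooth} gives $\sigma(2^{v_j}m)\le e$. Also, $\ell_0$ is a sum of at most $v_0=O(\eta^2)$ powers of $2$. Thus $\ell$ is a sum of $O(\eta^2)$ integers for which $\sigma\le e$. By Lemma~\ref{sum}, $\sigma(\ell)=O(\eta^6)$.
\end{proof}

We can now give the main result of this section.

\begin{thm}\label{codethm}
For all positive integers $\ell$, we have $\sigma(\ell)=O(\log\log\log(\ell+16))$.
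\end{thm}

\begin{proof}
Let $L$ be a large integer and $2^{L-1}<\ell\le2^L$. Let $e$ be the least even integer with $e\ge\varphi(\eta)$ and $2^e\ge2\gamma\log L+2$, and put $D=2^e$. Then $e=O(\varphi(\eta)+\log\log L)$, and $e=o(\eta)$ by Proposition~\ref{first}. We shall show that $\sigma(\ell)=O(e)$.

Put $v_j=6e\cdot2^j$, and choose $k$ so that
\[
L/(8\gamma)<v_k\le L/(4\gamma).
\]
Choose $\ell_0$ with $1\le\ell_0\le2^{v_0}$ such that $\ell_1=\ell-\ell_0$ is congruent to $1$ modulo $2^{v_0}$. By Proposition~\ref{first}, $\sigma(\ell_0)\le\varphi(6e)=O(e)$.

We construct odd integers $P_0=1,P_1,\dots,P_k$ with $P_j\equiv\ell_1\pmod{2^{v_j}}$. Given $P_j$, there is an integer $N$ with $1\le N\le2^{v_j}$ and
\[
\ell_1\equiv P_j(1+2^{v_j}N)\pmod{2^{2v_j}}.
\]
Write $N=\sum_im_i$ as in (S), and put $P_{j+1}=P_j\prod_i(1+2^{v_j}m_i)$. Since
\[
\prod_i(1+2^{v_j}m_i)\equiv1+2^{v_j}N\pmod{2^{2v_j}},
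\]
the required congruence holds for $P_{j+1}$.

Each new factor equals $D^2\cdot2^{v_j-2e}m_i+1$. For large $L$ we have
\[
e(1+2v_j/\eta)\le e+v_j/2\le v_j-2e,
\]
so Proposition~\ref{smooth} gives a $(2^{v_j-2e}m_i,D)$-code. There are at most $\gamma k\le\gamma\log L$ factors in all. Hence Lemma~\ref{oddprod} gives $\sigma(P_k)\le e+1$.

Each factor introduced at step $j$ is at most $2^{3v_j}$. Therefore $P_k\le2^{3\gamma v_k}\le2^{3L/4}<\ell_1$, and so $\ell_1-P_k=2^{v_k}N$ with $1\le N\le2^L$. Split this $N$ into smooth summands $m$ by (S). Since $e=o(\eta)$, we have $e(1+2L/\eta)\le v_k$ for large $L$. Thus $\sigma(2^{v_k}m)\le e$ for each summand.

We have written $\ell$ as a sum of at most $\gamma+2$ integers for which $\sigma=O(e)$. By Lemma~\ref{sum}, $\sigma(\ell)=O(e)$. As $\varphi$ is non-decreasing, it follows that
\begin{equation}\label{rec}
\varphi(L)=O\bigl(\varphi(\kappa\log L)+\log\log L\bigr)
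\end{equation}
for large $L$. Substituting Proposition~\ref{first} in (\ref{rec}) gives $\varphi(L)=O((\log\log L)^6)$. Substituting this in (\ref{rec}) gives $\varphi(L)=O(\log\log L)$, as required.
\end{proof}

\section{Constructions}\label{constr}

A code of order $D$ easily yields a skew array with empty blocks on the diagonal. The difficulty is to fill these blocks, because a skew conference matrix of order $D$ need not commute with the code. We shall use two copies of the code, acting on orthogonal subspaces, and fill the empty blocks of each by matrices which commute with the other. Sections~\ref{eight} and~\ref{arrays} provide the array into which they are substituted.

\subsection{Matrices of order eight}\label{eight}

Writing $\pm$ for $\pm1$, define
\[
C=\sm{0&-&-&-&+&-&-&-\\+&0&-&+&+&+&-&+\\+&+&0&-&+&+&+&-\\+&-&+&0&+&-&+&+\\-&-&-&-&0&+&+&+\\+&-&-&+&-&0&+&-\\+&+&-&-&-&-&0&+\\+&-&+&-&-&+&-&0},\quad
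N=\sm{-&+&+&+&+&+&+&+\\+&+&-&-&+&-&+&+\\+&-&+&-&+&+&-&+\\+&-&-&+&+&+&+&-\\+&+&+&+&+&-&-&-\\+&-&+&+&-&-&+&+\\+&+&-&+&-&+&-&+\\+&+&+&-&-&+&+&-},\quad
G=\sm{-&-&+&-&+&+&-&-\\-&-&-&+&+&+&+&+\\+&-&-&-&-&+&+&-\\-&+&-&+&-&+&-&-\\+&+&-&-&+&+&-&+\\+&+&+&+&+&+&+&-\\-&+&+&-&-&+&+&+\\-&+&-&-&+&-&+&-}.
\]
Let $\Sigma$ be the matrix with ones in the positions $(i,\pi(i))$, where $\pi=(2\,3\,4)(6\,7\,8)$, and zeros elsewhere. Put $G_a=\Sigma^aG\Sigma^a$ for $a=0,1,2$.

\begin{lm}\label{gadget}
The matrix $C$ is a skew conference matrix, $N$ is a symmetric Hadamard matrix, and $CN=-NC$. Each $G_a$ is a Hadamard matrix which anticommutes with both $C$ and $N$. If $a\ne b$ then $G_aG_b'$ is skew-symmetric.
\end{lm}

\begin{proof}
Direct calculation shows that $C^2=-7I$, that $N^2=GG'=8I$, that $\Sigma$ commutes with $C$ and $N$, and that
\[
NC=-CN=\sm{5&-1&-1&-1&-1&3&3&3\\-1&-1&-3&-3&-1&1&-5&3\\-1&-3&-1&-3&-1&3&1&-5\\-1&-3&-3&-1&-1&-5&3&1\\-1&-1&-1&-1&7&1&1&1\\3&1&3&-5&1&-3&-1&-1\\3&-5&1&3&1&-1&-3&-1\\3&3&-5&1&1&-1&-1&-3},\quad
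GC=-CG=\sm{-3&1&-1&1&-1&3&5&-3\\1&-3&1&-1&-5&-1&3&3\\-1&1&-3&1&-3&-5&-1&-3\\1&-1&1&7&1&-1&1&1\\-1&-5&-3&1&-1&3&-3&-1\\3&-1&-5&-1&3&-1&3&1\\5&3&-1&1&-3&3&-1&-1\\-3&3&-3&1&-1&1&-1&5},
\]
\[
GN=-NG=4\sm{0&-&+&0&0&-&-&0\\+&0&0&+&-&0&0&-\\-&0&0&+&-&0&0&+\\0&-&-&0&0&-&+&0\\0&+&+&0&0&-&+&0\\+&0&0&+&+&0&0&+\\+&0&0&-&-&0&0&+\\0&+&-&0&0&-&-&0},\qquad
G_0G_1'=4\sm{0&-&0&0&+&0&+&-\\+&0&-&+&0&+&0&0\\0&+&0&0&+&0&-&-\\0&-&0&0&-&0&-&-\\-&0&-&+&0&-&0&0\\0&-&0&0&+&0&-&+\\-&0&+&+&0&+&0&0\\+&0&+&+&0&-&0&0}.
\]
The remaining claims follow because $G_1G_2'=\Sigma G_0G_1'\Sigma'$ and $G_2G_0'=\Sigma G_1G_2'\Sigma'$.
\end{proof}

Define the orthogonal matrices $E_a=G_aG_0'/8$ and $W=NG_0/8$. Then $E_0=I$, while $E_1$ and $E_2$ are skew-symmetric and commute with $C$ and $N$. They anticommute with each other, since $E_1E_2'=G_1G_2'/8$ is skew-symmetric. Moreover,
\begin{equation}\label{W}
W'CW=C,\qquad W'NW=-N,\qquad NE_aW=G_a,\qquad W'NE_a=\pm G_a'.
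\end{equation}

\subsection{Arrays of anticommuting matrices}\label{arrays}

Let $V$ be a finite vector space over $\F_2$, and consider block matrices whose block rows and columns are indexed by $V$. Such a matrix \emph{fills class $g$} if its $(x,y)$ block is flat when $x+y=g$ and is zero otherwise.

\begin{cons}\label{words}
Let $f_1,\dots,f_r$ be linear forms on $V$. Let $U$ be the block-diagonal orthogonal matrix whose block $x$ is $W^{f_1(x)}\otimes\dots\otimes W^{f_r(x)}$, with exponents $0$ or $1$. For $g\in V$ and a word $a\in\{0,1,2\}^r$, put
\begin{align*}
\widehat C&=U'\Bigl(I\otimes\sum_{l=1}^rI_8^{\otimes(l-1)}\otimes C\otimes N^{\otimes(r-l)}\Bigr)U,\qquad \widehat T_g=U'(T_g\otimes I)U,\\
P(g,a)&=U'(T_g\otimes NE_{a_1}\otimes\dots\otimes NE_{a_r})U.
\end{align*}
The \emph{weight} of $a$ is its number of non-zero letters. The word $a$ is \emph{admissible for $g$} if $a_l=0$ whenever $f_l(g)=0$. Two words $a$ and $b$ \emph{clash} if $\{a_l,b_l\}=\{1,2\}$ for an odd number of positions $l$.
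\end{cons}

\begin{lm}\label{rules}
The matrices of Construction~\ref{words} have the following properties.
\begin{itemize}
\item[(a)] $\widehat C$ is block-diagonal, and its diagonal blocks are skew conference matrices of order $8^r$.
\item[(b)] $P(g,a)$ anticommutes with $\widehat C$ and satisfies $P(g,a)P(g,a)'=8^rI$. It is symmetric if $a$ has even weight, and skew-symmetric otherwise.
\item[(c)] $P(g_1,a)$ and $P(g_2,b)$ anticommute if $a$ and $b$ clash, and commute otherwise.
\item[(d)] $\widehat T_g$ commutes with all these matrices, and $\widehat T_{g_1}P(g_2,a)=P(g_1+g_2,a)$.
\item[(e)] If $a$ is admissible for $g$ then $P(g,a)$ fills class $g$.
\end{itemize}
\end{lm}

\begin{proof}
The $r$ terms in the sum defining $\widehat C$ are skew-symmetric and anticommute in pairs. Their squares add up to $-7\sum_l8^{r-l}I=-(8^r-1)I$. Term $l$ has entries $\pm1$ where the row and column indices first differ in coordinate $l$, and is zero elsewhere. By (\ref{W}), conjugation by a block of $U$ changes only the signs of the terms. This proves (a).

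Parts (b)--(d) are unaffected by conjugation by $U$, so they follow factor by factor from the relations among $C$, $N$, $E_1$ and $E_2$.

For (e), let $x+y=g$. The $(x,y)$ block is the Kronecker product of the matrices $(W')^{f_l(x)}NE_{a_l}W^{f_l(y)}$. If $f_l(g)=0$ then $a_l=0$, and this factor is $\pm N$. If $f_l(g)=1$ then it is $G_{a_l}$ or $\pm G_{a_l}'$, by (\ref{W}). In every case it is flat.
\end{proof}

\begin{lm}\label{clash}
Let $V=\F_2^s$ and $\mu\ge1$, and put $r=2\mu(2^s-1)+s(s-1)$. There are linear forms $f_1,\dots,f_r$, and $2\mu$ admissible words for each non-zero $g$, such that any two of all these words clash. For each $g$, exactly $\mu$ of its words have odd weight.
\end{lm}

\begin{proof}
Label the words by the pairs $(g,i)$ with $g\ne0$ and $1\le i\le2\mu$. The \emph{level} of a label is the largest $j$ with $g_j=1$. Order the labels of each level so that those with the same $g$ are consecutive. We describe the positions in turn; any letter not mentioned is~$0$.

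For each label $\xi$, of level $j$, take one position with form $x_j$. Here $\xi$ has letter $1$, and all later labels of level $j$ have letter $2$.

For each pair $k<j$ take two positions, with forms $x_k$ and $x_j+x_k$. In both, the labels of level $k$ have letter $1$. A label $(g,i)$ of level $j$ has letter $2$ in the first position if $g_k=1$, and in the second if $g_k=0$.

All words are admissible, and any two have the letters $\{1,2\}$ in exactly one position. For fixed $g$, the weights of consecutive words differ by one.
\end{proof}

\begin{pr}\label{three}
There are a skew conference matrix $K$ and symmetric Hadamard matrices $H_1,H_2,H_3$, all of order $2^{27}$, which anticommute in pairs.
\end{pr}

\begin{proof}
Apply Lemma~\ref{clash} with $s=2$ and $\mu=1$, so that $r=8$. For $g\ne0$, let $a_g$ be its word of odd weight and $b_g$ its word of even weight. Put
\[
K=K_2\otimes P(0,0)+I_2\otimes\widehat C+\sum_{g\ne0}\tilde h\otimes P(g,a_g),
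\]
and put $Q_0=h\otimes P(0,0)$ and $Q_g=\tilde h\otimes P(g,b_g)$. By Lemma~\ref{rules}, the five summands of $K$ and the four matrices $Q_g$ anticommute in pairs. The summands of $K$ are skew-symmetric, and their supports partition the off-diagonal positions. Their squares add up to $-(8^9-1)I$. So $K$ is a skew conference matrix of order $8^9=2^{27}$.

Each $Q_g$ is symmetric, fills class $g$ and has square $2^{25}I$. Hence the four matrices $\sum_g(-1)^{u\cdot g}Q_g$, for $u\in\F_2^2$, are symmetric Hadamard matrices. They anticommute with $K$ and, by orthogonality of characters, with each other. Take any three of them.
\end{proof}

\begin{pr}\label{array}
Let $V_0=\F_2^s$ with $s\ge1$, and put $\nu=2^s$. Let $V=V_0\oplus\langle g_*\rangle$. For some $m=2^{27+3r}$ with $r\le8\nu$, there are the following matrices of order $2\nu m$, with blocks of order $m$ indexed by $V$:
\begin{itemize}
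\item[(i)] a skew conference matrix $\widehat K$;
\item[(ii)] symmetric matrices $Q_g$ $(g\in V_0)$ with $Q_g^2=mI$;
\item[(iii)] skew-symmetric matrices $B_g$ $(g\in V_0\setminus\{0\})$ with $B_g^2=-mI$;
\item[(iv)] a symmetric matrix $T$ with $T^2=I$.
\end{itemize}
The matrices in \textup{(i)--(iii)} anticommute in pairs and commute with $T$. Moreover, $Q_g$ and $B_g$ fill class $g$, while $TQ_g$ and $TB_g$ fill class $g+g_*$.
\end{pr}

\begin{proof}
Apply Lemma~\ref{clash} to $V_0$ with $\mu=3$, and extend the forms to $V$ so that they vanish on $g_*$. Add a last position whose form has kernel $V_0$, and give all the words the letter $0$ there. The number $r$ of positions is at most $6\nu+s^2+1\le8\nu$. A word chosen for $g$ is admissible for both $g$ and $g+g_*$.

For each non-zero $g$ in $V_0$, let $a_{g1},a_{g2},a_{g3}$ be its words of odd weight, and let $b_g$ be one of even weight. The word $a_*=(0,\dots,0,1)$ is admissible for $g_*$. Neither $a_*$ nor the zero word clashes with any of the words used here. With the matrices of Proposition~\ref{three}, define
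\begin{gather*}
\widehat K=K\otimes P(0,0)+I\otimes\widehat C+H_3\otimes P(g_*,a_*)+\sum_{g\in V_0\setminus\{0\}}H_2\otimes\bigl(P(g,a_{g1})+P(g+g_*,a_{g2})\bigr),\\
Q_0=H_1\otimes P(0,0),\qquad Q_g=H_2\otimes P(g,b_g),\qquad B_g=H_2\otimes P(g,a_{g3}),\qquad T=I\otimes\widehat T_{g_*}.
\end{gather*}
Lemma~\ref{rules} shows that all the individual terms of $\widehat K$, together with the $Q_g$ and $B_g$, anticommute in pairs. It also gives the statements about symmetry, squares, classes and $T$.

The first two terms of $\widehat K$ cover the off-diagonal positions of class $0$, and their squares add up to $-(m-1)I$. Each of the other $2\nu-1$ classes is filled by one term, whose square is $-mI$. So $\widehat K$ is a skew conference matrix.
\end{proof}

\subsection{Skew-Hadamard matrices}

\begin{thm}\label{transfer}
Let $q\ge1$ and $e\ge1$, and put $D=2^e$. If there is a $(qD-1,D)$-code, then there is a skew-Hadamard matrix of order $2^fq$ for some $f\le840e$.
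\end{thm}

\begin{proof}
Let $\Omega=\Z_{2qD}\times\{0,\dots,D-1\}$, and put $\omega=|\Omega|=2qD^2$. Write a point of $\Omega$ as $(x+qv+qD\epsilon,\,u)$, where $0\le x<q$, $0\le u,v<D$ and $\epsilon\in\{0,1\}$. Let $\mathcal P$ be the partition of $\Omega$ according to $(x,v)$, and $\mathcal Q$ the partition according to $(x,u)$. Exchanging $u$ and $v$ interchanges $\mathcal P$ and $\mathcal Q$. Let $\Pi$ be the matrix of this permutation.

Let $Z$ be the negacyclic shift matrix of order $2qD$, so that $ZZ'=I$ and $Z^{2qD}=-I$. If $\sum_jM_jz^j$ is the given code, put
\[
X=\sum_{j=0}^{qD-2}Z^{j+1}\otimes M_j,\qquad Y=Z^q\otimes I_D .
\]
Then $XX'=X'X=(qD-1)DI$, so $X$, $X'$, $Y$ and $Y'$ commute. Each of $X-X'$ and $X+X'$ has entries $\pm1$ at the pairs of points in different classes of $\mathcal P$, and is zero elsewhere. Also
\begin{equation}\label{dense}
(X-X')(X-X')'+(X+X')(X+X')'=2(\omega-2D)I .
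\end{equation}

Next we cover the classes of $\mathcal Q$ by polynomials in $Y$. Let $p$ be the power of $2$ with $e\le p<2e$, and let $(h_{ji})$ be a Hadamard matrix of order $p$, with columns numbered from $0$. For $0\le i<e$, let $(\alpha_{i1}(z),\alpha_{i2}(z))$ be the first row of a $(2^i,2)$-code. For $1\le j\le p$ and $k=1,2$, put
\[
F_{jk}=\sum_{i=0}^{e-1}h_{ji}\,Y^{2^i}\alpha_{ik}(Y).
\]
Each $F_{jk}$ is a signed sum of $Y,Y^2,\dots,Y^{D-1}$. Orthogonality of the columns of $(h_{ji})$ gives $\sum_{j,k}F_{jk}F_{jk}'=2p(D-1)I$.

Consider the $8p$ matrices $R=F_{jk}\pm Y^D\pm F_{jk}'$, with all choices of $j$, $k$ and the two signs. Each has entries $\pm1$ at the pairs of distinct points in the same class of $\mathcal Q$, and is zero elsewhere. The cross terms cancel when we sum over the signs, so
\begin{equation}\label{sparse}
\sum_RRR'=8p(2D-1)I .
\end{equation}
Since $Y^{2D}=-I$, the matrix $F_{jk}+Y^D-F_{jk}'$ is skew-symmetric.

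Put $\nu=16p$, and let $V_0$ be the vector space of size $\nu$ over $\F_2$. Choose a hyperplane of $V_0$ and a vector $g_1$ outside it. Define matrices $A_g$ for $g\in V_0$ as follows.
\begin{itemize}
\item On the hyperplane, use each of $X-X'$ and $X+X'$ exactly $4p$ times, with $A_0=X-X'$.
\item Off the hyperplane, use the $8p$ matrices $R$, with $A_{g_1}$ skew-symmetric.
\end{itemize}
Put $\widetilde A_g=\Pi A_{g+g_1}\Pi'$. By (\ref{dense}) and (\ref{sparse}),
\begin{equation}\label{norm}
\sum_gA_gA_g'=\sum_g\widetilde A_g\widetilde A_g'=\tfrac12\nu(\omega-1)I .
\end{equation}
Because $\Pi$ interchanges $\mathcal P$ and $\mathcal Q$, the supports of $A_g$ and $\widetilde A_g$ partition the off-diagonal positions, for every $g$. Both $A_0$ and $\widetilde A_0$ are skew-symmetric.

For any one of these matrices $A$, put $A^\pm=(A\pm A')/2$. The support of $A$ is symmetric, so $A^+$ and $A^-$ are $(0,\pm1)$ matrices whose supports partition it. All the $A_g^\pm$ commute with each other, as do all the $\widetilde A_g^\pm$. In particular, $(A^+)^2-(A^-)^2=AA'$.

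Now take the matrices of Proposition~\ref{array}. Put $B_0=0$, noting that $A_0^+=\widetilde A_0^+=0$, and define
\begin{align*}
\mathcal K=I_\omega\otimes\widehat K&+\sum_{g\in V_0}\bigl(A_g^-\otimes(I+T)Q_g+A_g^+\otimes(I+T)B_g\bigr)\\
&+\sum_{g\in V_0}\bigl(\widetilde A_g^-\otimes(I-T)Q_g+\widetilde A_g^+\otimes(I-T)B_g\bigr).
\end{align*}
Every term is skew-symmetric. The block at a diagonal position of $\Omega\times\Omega$ is $\widehat K$. At any other position, and for each $g$, exactly one of $A_g^-$, $A_g^+$, $\widetilde A_g^-$, $\widetilde A_g^+$ has a non-zero entry. The corresponding term contributes entries $\pm1$ on precisely the classes $g$ and $g+g_*$. Hence all off-diagonal entries of $\mathcal K$ are $\pm1$.

The first term anticommutes with all the others. Two terms from the same sum anticommute, because their first factors commute and their second factors anticommute. Two terms from different sums have product zero, because $(I+T)(I-T)=0$. So (\ref{norm}) gives
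\begin{align*}
\mathcal K^2&=-(2\nu m-1)I-\tfrac12\nu m(\omega-1)\,I_\omega\otimes\bigl((I+T)^2+(I-T)^2\bigr)\\
&=-(2\nu m-1)I-2\nu m(\omega-1)I=-(2\nu m\omega-1)I .
\end{align*}
Thus $\mathcal K$ is a skew conference matrix of order $2\nu m\omega=2^fq$, where $f=29+2e+\log\nu+3r$. Since $r\le8\nu$ and $\nu<32e$, we have $f\le840e$.
\end{proof}

Combining the two parts, we obtain our main theorem.

\begin{thm}\label{main}
There is an absolute constant $c$ such that a skew-Hadamard matrix of order $2^eq$ exists for every positive integer $q$ and every integer $e\ge c\log\log\log(q+16)$.
\end{thm}

\begin{proof}
By Theorem~\ref{codethm},
\[
\sigma(2^{e_0}q-1)=O(\log\log\log(2^{e_0}q+16))=O\bigl(\log\log\log(q+16)+\log(e_0+1)\bigr).
\]
This is at most $e_0$ if $e_0=\lceil c_0\log\log\log(q+16)\rceil$ and $c_0$ is a large enough constant. Theorem~\ref{transfer} then gives a skew-Hadamard matrix of order $2^fq$ with $f\le840e_0$. All larger exponents follow from (\ref{double}).
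\end{proof}

Since $q$ need not be odd, we also get the following.

\begin{cor}\label{gaps}
There is an absolute constant $c_1$ such that, for all large $x$, some integer between $x$ and $x+(\log\log x)^{c_1}$ is the order of a skew-Hadamard matrix.
\end{cor}

\begin{proof}
Put $e=\lceil c\log\log\log(x+16)\rceil$ and $q=\lceil x/2^e\rceil$, and apply Theorem~\ref{main}.
\end{proof}

\section{Optimal designs}\label{opt}

A directed Hamiltonian cycle on the treatments is a circular sequence for one subject. K\"uhn and Osthus \cite{KO} proved that, for each $\epsilon>0$ and all sufficiently large $t$, every regular oriented graph on $t$ vertices with out-degree at least $(3/8+\epsilon)t$ decomposes into Hamiltonian cycles. The complete directed graph has such a decomposition for odd $t$ by Walecki's construction, and for even $t\ge8$ by Tillson \cite{Till}.

Enlarge $c$, if necessary, so that these results apply whenever $t\ge2^c-1$, with $\epsilon=1/16$. Throughout this section,
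\[
v=2^eq,\qquad\text{where}\quad e\ge c\log\log\log(q+16).
\]
For a design which is uniform on subjects, the information matrix for direct effects under model (\ref{model}) is $nI-S_dS_d'/n$.

\subsection{Designs of Type I}

\begin{thm}\label{typeI}
Let $t=v-1$, and let $n$ be an odd multiple of $(t-1)/2$. Then $\mathcal D_{t,n,t}$ contains a CWBD of Type~I which is uniform on subjects. Under model \textup{(\ref{model})} it is universally optimal for direct and for carry-over effects
\begin{itemize}
\item[(a)] over $\mathcal D_{t,n,t}$, if $n=(t-1)/2$;
\item[(b)] over $\Lambda_{t,n,t}$, if $n\ge t(t-1)/2$;
\item[(c)] over the equireplicated designs in $\Lambda_{t,n,t}$, in the remaining cases.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{main} and \cite{RB}, there is a doubly regular tournament on $t$ vertices. Its adjacency matrix $A$ satisfies $A+A'=J-I$ and $A'A=\frac{t+1}4I+\frac{t-3}4J$.

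We have $n=(\lambda-\frac12)(t-1)$. Use as subjects the cycles of a Hamiltonian decomposition of the tournament, together with $\lambda-1$ copies of a Hamiltonian decomposition of the complete directed graph. Then $S_d'=(\lambda-1)(J-I)+A$, so $d$ is a CWBD of Type~I.

On contrasts, $S_dS_d'$ has the eigenvalue $(\lambda-\frac12)^2+t/4<n^2$, so $d$ is connected. The optimality statements are now those of \cite[Theorems 3.1 and 3.2]{FM} and \cite[Theorems 3 and 5]{BCFKM}.
\end{proof}

By Corollary~\ref{gaps} and its proof, every large $x$ is within $(\log\log x)^{O(1)}$ of a number of treatments to which Theorem~\ref{typeI} applies. The designs in part (a) have half as many subjects as the smallest circular balanced designs.

\subsection{Designs of Type III}

\begin{thm}
Let $t=2v$ and $n=t(t-3)/4$. Then $\mathcal D_{t,n,t}$ contains a CWBD of Type~III which is uniform on subjects. Under model \textup{(\ref{model})} it is universally optimal for direct and for carry-over effects over the equireplicated designs in $\Lambda_{t,n,t}$.
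\end{thm}

\begin{proof}
Write a skew conference matrix of order $v$ as $K_+-K_-$, where $K_+$ and $K_-$ are $(0,1)$ matrices with disjoint supports. Following Babai and Cameron \cite{BC} and \cite[Section~5.3]{BCFKM}, put
\[
A=\begin{bmatrix}K_+&K_-\\K_-&K_+\end{bmatrix}.
\]
This is the adjacency matrix of a regular oriented graph with out-degree $v-1$, and
\[
A'A-(v/2-1)(A+A')=(v-1)I .
\]
Combine a Hamiltonian decomposition of this graph with $v/2-1$ copies of one of the complete directed graph. The resulting design has $n$ subjects and $\lambda=v/2$, and
\[
S_dS_d'-\bigl((\lambda-1)^2+v-1\bigr)I
\]
is a multiple of $J$. So it is a connected CWBD. It has Type~III because $\lambda>1$ and $A+A'$ is not a linear combination of $I$ and $J$. Optimality follows from \cite[Theorem 3.2]{FM} and \cite[Theorem 3]{BCFKM}.
\end{proof}

\end{document}
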